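\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand{\G}{{\cal G}}
\newcommand{\dG}{\hat{\cal G}}
\newcommand{\M}{{\cal M}}
\newcommand{\A}{{\cal A}}
\newcommand{\B}{{\cal B}}
\newcommand{\C}{{\cal C}}
\newcommand{\D}{{\cal D}}
\newcommand{\E}{{\cal E}}
\newcommand{\Co}{{\mathbb C}}
\newcommand{\GG}{\boldsymbol{\Gamma}}
\newcommand{\la}{\lambda}
\newcommand{\rb}{{\bar\rho}}
\newcommand{\vi}{\varphi}
\newcommand{\ep}{\epsilon}
\newcommand{\om}{\omega}
\newcommand{\tp}{\otimes}
\newcommand{\bo}{\boxtimes}
\newcommand{\Si}{S^{-1}}
\newcommand{\du}[1]{{}^*\!#1}
\newcommand{\id}{{\rm id}}
\newcommand{\ev}{{\rm ev}}
\newcommand{\coev}{{\rm coev}}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\rad}{rad}

\numberwithin{equation}{section}
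\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}

\title{\bf Factorization of Diagonal Crossed Products\\ without Correction Factors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\G$ be a finite dimensional quasi--Hopf algebra coacting from both sides on an algebra $\M$. Hausser and Nill proved that the diagonal crossed product $\M_1$ is isomorphic to $\M\tp\dG$ and to $\dG\tp\M$. Their two isomorphisms multiply the universal intertwiner $\GG$ by two different correction factors, and they left open whether $\GG$ itself embeds $\dG$ into $\M_1$. We determine all admissible correction factors and show how to remove them. If $d$ is the largest dimension of a simple $\G$--module and $N\ge 2d-1$, then after replacing $\M$ by $\Mat_N(\M)$ and twisting the coactions, both maps
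$$m\tp\vi\mapsto m\,\GG(\vi),\qquad \vi\tp m\mapsto\GG(\vi)\,m$$
are bijective. For finite dimensional $\M$ the twist alone suffices. It suffices for all $\M$ if and only if $d=1$. We also characterize the possible kernels of $\GG$. In particular, $\GG$ is injective for every quantum double, but it is injective for all $\M$ only if $d=1$.
\end{abstract}

\section{Introduction and summary of results}

Quasi--Hopf algebras [Dr] and their weak variant [MS] serve as symmetry algebras in low dimensional quantum field theory. The dual $\dG$ of such an algebra $\G$ is not associative, so ordinary crossed products by $\dG$ are not available. Hausser and Nill [HN] found a substitute, the {\em diagonal crossed product}, which contains quantum doubles and quasi--Hopf spin chains as special cases.

Their input is a left coaction $\la:\M\to\G\tp\M$ and a right coaction $\rho:\M\to\M\tp\G$ with reassociators $\phi_\la,\phi_\rho,\phi_{\la\rho}$, forming a quasi--commuting pair in the sense of [HN, Sects.~7, 8]. We call this simply a {\em pair} on $\M$. Put $\rb:=\rho^{op}:\M\to\G\tp\M$, and write $X(\vi):=(\vi\tp\id)(X)$ for $\vi\in\dG$ and any tensor $X$ with first leg in $\G$. The diagonal crossed product $\M_1$ is the universal algebra generated by $\M$ and the coefficients of an element $\GG\in\G\tp\M_1$ subject to
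\begin{gather}
\GG(\ep)=1,\qquad \GG\,\la(m)=\rb(m)\,\GG\quad(m\in\M),\label{int}\\
\phi_\rho^{312}\,\GG^{13}\,(\phi_{\la\rho}^{132})^{-1}\,\GG^{23}\,\phi_\la=(\Delta\tp\id)(\GG).\label{coh}
\end{gather}
The main result of [HN], Theorem~II, states that $\M\subset\M_1$ and that for certain $p_\la\in\G\tp\M$ and $q_\rho\in\M\tp\G$ the maps
\begin{equation}\label{mu}
\mu_R(m\tp\vi)=m\,(\GG p_\la)(\vi),\qquad \mu_L(\vi\tp m)=(q_\rho^{op}\GG)(\vi)\,m
\end{equation}
are bijections from $\M\tp\dG$ and $\dG\tp\M$ onto $\M_1$.

For strict coactions of a Hopf algebra the correction factors $p_\la,q_\rho$ equal $1$. In general, as Hausser and Nill point out, the uncorrected maps
\begin{equation}\label{nu}
\nu_R(m\tp\vi)=m\,\GG(\vi),\qquad \nu_L(\vi\tp m)=\GG(\vi)\,m
\end{equation}
need not be injective or surjective. In a footnote to the discussion of their theorem they leave open whether $\GG:\dG\to\M_1$ is always injective. Let us say that a pair {\em factorizes} if $\nu_R$ and $\nu_L$ are both bijective. Then the generators in \eqref{int}, \eqref{coh} are themselves a left and a right $\M$--basis of $\M_1$.

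We show that every pair factorizes after a matrix amplification, whose size depends only on $\G$, and a twist. Neither step loses information: amplification replaces $\M\subset\M_1$ by $\Mat_N(\M)\subset\Mat_N(\M_1)$, and a twist only changes the generators of the extension. We also show that amplification can be omitted for all $\M$ exactly when $\G$ is {\em basic}, i.e.\ when all simple $\G$--modules are one dimensional. The same condition answers the injectivity question.

The construction of [HN] has been extended by Bulacu, Panaite and Van Oystaeyen [BPV], who replace $\dG$ by any bimodule algebra. Categorical approaches to the double are due to Schauenburg [Sch] and to Brugui\`eres and Virelizier [BV]. The properties studied here are not twist invariant, so the underlying categories do not decide them, and to our knowledge they have not been settled before. Our argument rests on finding {\em two--sided bases} of bimodules. The analogous problem for Pimsner--Popa bases of subfactors was studied in [BaG] and solved by Bakshi and Bhat [BaB]. Those bases refer to a conditional expectation, and we do not use these results. Simplifying a twisted action after stabilization is an idea familiar from Packer and Raeburn [PR]. Our counterexample adapts Cohn's algebras with universal invertible matrices, and his use of leading terms [C], to a tensor category.

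The paper is organized as follows. Part~I proves the factorization theorem. Sect.~2 determines the admissible correction factors, Sect.~3 constructs two--sided bases, Sect.~4 combines the two, and Sect.~5 gives examples. Part~II shows what cannot be improved. Sect.~6 computes the kernels of $\GG$, and Sect.~7 constructs, for every non--basic $\G$, a pair which no twist makes factorize. Part~III treats weak quasi--Hopf algebras. Two technical proofs are placed in an Appendix. We do not determine the least amplification that works for a given non--basic $\G$, and in the weak case we only treat locally finite dimensional $\M$.

All algebras are nonzero, unital and over $\Co$. As in [HN], $(\G,\Delta,\ep,\phi,S,\alpha,\beta)$ is finite dimensional with invertible antipode. We suppress summation symbols and write $\la(m)=m_{(-1)}\tp m_{(0)}$. An element $X\in\G\tp\M$ is {\em normal} if $X(\ep)=1$.

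\part{The Factorization Theorem}

A pair on $\M$ extends to $\M\tp\A$, for any algebra $\A$, by letting the coactions act trivially on $\A$. By \eqref{int} the coefficients of $\GG$ then commute with $\A$, so the diagonal crossed product is $\M_1\tp\A$. Taking $\A=\Mat_N(\Co)$ gives the {\em amplified} pair on $\Mat_N(\M)$.

\begin{main}\label{A}
Let $\G$ be a finite dimensional quasi--Hopf algebra, let $d$ be the largest dimension of a simple $\G$--module, and let a pair on an arbitrary algebra $\M$ be given.
\begin{enumerate}
\item An element $X\in\G\tp\M$ can replace $p_\la$ in the bijection $\mu_R$ if and only if $g\tp m\mapsto\la(m)X(g\tp1)$ is bijective on $\G\tp\M$. It can replace $q_\rho^{op}$ in $\mu_L$ if and only if $g\tp m\mapsto(g\tp1)X\rb(m)$ is bijective.
\item For every $N\ge 2d-1$ the amplified pair on $\Mat_N(\M)$ is twist equivalent to a pair which factorizes.
\item The pair on $\M$ itself is twist equivalent to one which factorizes in each of the following cases:
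\begin{itemize}
\item[(a)] $\M$ is locally finite dimensional;
\item[(b)] $\M$ is a Banach algebra whose invertible elements are dense, and $\la,\rho$ are continuous;
\item[(c)] $\M\cong\M\oplus\M$ as right $\M$--modules.
\end{itemize}
\end{enumerate}
\end{main}

We will use a {\em mirror symmetry}. Reversing the products of $\G,\M,\M_1$ and the coproduct of $\G$ preserves the form of \eqref{int} and \eqref{coh}. It interchanges $\la$ with $\rb$, $p_\la$ with $q_\rho^{op}$, and $\nu_R$ with $\nu_L$. Hence every statement about $\la$ and $\nu_R$ has a counterpart for $\rb$ and $\nu_L$.

\section{Generators and twists}

With $\bar\phi_\la=\phi_\la^{-1}$, the elements
\begin{equation}\label{pq}
p\equiv p_\la=\phi_\la^2\Si(\phi_\la^1\beta)\tp\phi_\la^3,\qquad
q\equiv q_\la=S(\bar\phi_\la^1)\alpha\bar\phi_\la^2\tp\bar\phi_\la^3
\end{equation}
satisfy the following identities [HN, Lemma~9.1]:
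\begin{align}
\la(m_{(0)})\,p\,(\Si(m_{(-1)})\tp1)&=p\,(1\tp m), & \la(q^2)\,p\,(\Si(q^1)\tp1)&=1,\label{id1}\\
(S(m_{(-1)})\tp1)\,q\,\la(m_{(0)})&=(1\tp m)\,q, & (S(p^1)\tp1)\,q\,\la(p^2)&=1.\label{id2}
\end{align}
Let $\B:=\G_{op}\tp\M$. For any left $\M$--module $Y$, the algebra $\B$ acts on $\G\tp Y$ by
$$(g\tp m)*_\la X:=\la(m)\,X\,(g\tp1).$$

\begin{definition}
An element $X\in\G\tp\M$ is a {\em $\la$--generator} if $b\mapsto b*_\la X$ is a bijection $\B\to\G\tp\M$. The coaction $\la$ is {\em regular} if $1$ is a $\la$--generator.
\end{definition}

The same definitions apply to $\rb$, which is a left coaction of $\G^{cop}$.

\begin{lemma}\label{gen}
The element $p$ is a $\la$--generator, and $1=b_0*_\la p$ with $b_0:=\Si(q^1)\tp q^2$. Thus $\G\tp\M$ is a free $\B$--module of rank one under $*_\la$, and likewise under $*_\rb$. An element $b*_\la p$ is a $\la$--generator if and only if $b$ is invertible in $\B$.
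\end{lemma}

\begin{proof}
Put $\kappa(g\tp m):=\Si(q^1m_{(-1)})g\tp q^2m_{(0)}$. By \eqref{id1},
\begin{equation}\label{onto}
\kappa(g\tp m)*_\la p=\la(q^2)\,p\,(\Si(q^1)g\tp m)=g\tp m.
\end{equation}
By \eqref{id2},
$$(S\tp\id)\,\kappa\big((g\tp m)*_\la p\big)
=\big(S(g)S(p^1)S(m_{(-1)})\tp1\big)\,q\,\la(m_{(0)})\la(p^2)=S(g)\tp m.$$
So $\kappa$ is inverse to $b\mapsto b*_\la p$, and $\kappa(1)=b_0$. The other assertions follow.
\end{proof}

\begin{proposition}\label{crit}
The map $\M\tp\dG\to\M_1$, $m\tp\vi\mapsto m\,(\GG X)(\vi)$, is bijective if and only if $X$ is a $\la$--generator. In particular, $\nu_R$ is bijective if and only if $\la$ is regular, if and only if $q_\la$ is invertible in $\G\tp\M$.
\end{proposition}

\begin{proof}
By \eqref{mu} the map in question is a homomorphism between free left $\M$--modules of finite rank. It is therefore bijective if and only if its dual
$$\delta_X:\Hom_\M(\M_1,\M)\to\G\tp\M,\qquad f\mapsto(\id\tp f)(\GG X),$$
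is bijective. We know that $\delta_p$ is bijective. Write $X=b*_\la p$. By \eqref{int} we have $\GG X=b*_\rb(\GG p)$, hence $\delta_X(f)=b*_\rb\delta_p(f)$. Since $\G\tp\M$ is free of rank one under $*_\rb$, the map $\delta_X$ is bijective exactly when $b$ is invertible. Now apply Lemma~\ref{gen}. Finally, $S\tp\id:\B\to\G\tp\M$ is an algebra isomorphism sending $b_0$ to $q$.
\end{proof}

Thus the bijectivity of $\nu_R$ depends neither on $\rho$ nor on $\phi_{\la\rho}$. This lets us treat the two coactions separately.

A {\em twist} of a pair [HN, Sects.~7, 8] is given by two independent invertible normal elements $U,X\in\G\tp\M$. It replaces the coactions by
\begin{equation}\label{tw}
\la'=X^{-1}\la(\cdot)X,\qquad \rb'=U\rb(\cdot)U^{-1}.
\end{equation}
The new reassociators are listed in the Appendix, where we also check the following.

\begin{lemma}\label{twist}
The twisted pair has the same diagonal crossed product $\M_1\supset\M$, with universal intertwiner $U\GG X$.
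\end{lemma}

Clearly $\la'$ is regular if and only if $X$ is a $\la$--generator. If $X$ is an invertible $\la$--generator, so is the normal element $X(1\tp X(\ep)^{-1})$. Hence {\em $\la$ has a regular twist if and only if there is an invertible $\la$--generator.}

\section{Two--sided bases}

For a finite dimensional $\G$--module $V$ let $Q_V:=V\tp\M$. This is an $\M$--bimodule, with left action through $\la$ and right action by multiplication in the second factor. A {\em two--sided basis} of a bimodule is a family which is a basis for both module structures.

\begin{lemma}\label{simple}
Choose a basis $(v_a)$ in each simple $\G$--module $V$. An element $X\in\G\tp\M$ is a $\la$--generator (is invertible) if and only if for every simple $V$ the elements $X(v_a\tp1)$ are a left basis (a right basis) of $Q_V$. Consequently $\la$ has a regular twist if and only if for every simple $V$ the bimodule $Q_V$ has a two--sided basis with $\dim V$ elements.
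\end{lemma}

\begin{proof}
Consider the linear maps $V\tp\M\to Q_V$ given by $v\tp m\mapsto m\cdot X(v\tp1)$ and by $v\tp m\mapsto X(v\tp1)\cdot m$. They are obtained from the case $V=\G$ by applying $-\tp_\G V$. By this and the five lemma, each of them is bijective for $V=\G$ if and only if it is bijective for all simple $V$. This proves the first assertion. The second follows because $\G\to\prod_{V\text{ simple}}\End(V)$ is onto, so that the elements $X(v_a\tp1)$ can be prescribed arbitrarily.
\end{proof}

Thus $Q_V$ has the right basis $y_a:=v_a\tp1$ and the left basis $z_a:=p(v_a\tp1)$. The next lemma is the only relation between the two module structures that we need.

\begin{lemma}\label{zeta}
Let $e=\dim V$. The column $\zeta=(z_1,\dots,z_e)^t$ belongs to a right basis of $Q_V^{\,e}$ with $e^2$ elements.
\end{lemma}

\begin{proof}
Let $V^*$ be the dual space, with dual basis $(v^a)$ and with $g\in\G$ acting by the transpose of $\Si(g)$. Identify $Q_V^{\,e}$ with $V^*\tp V\tp\M$ as a right $\M$--module. By \eqref{pq},
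$$\zeta=v^a\tp\phi_\la^2\Si(\beta)\Si(\phi_\la^1)v_a\tp\phi_\la^3=\phi_\la\,(\xi\tp1),\qquad \xi:=v^a\tp\Si(\beta)v_a.$$
Since $\zeta\ne0$, the vector $\xi$ belongs to a basis of $V^*\tp V$. The claim follows because $\phi_\la$ acts as a right $\M$--linear automorphism.
\end{proof}

\begin{proposition}\label{amp}
Let $Q$ be an $\M$--bimodule with a right basis $y_1,\dots,y_e$ and a left basis $z_1,\dots,z_e$. Suppose that $\zeta=(z_1,\dots,z_e)^t$ belongs to a right basis of $Q^e$ with $e^2$ elements. Then for every $N\ge2e-1$ the $\Mat_N(\M)$--bimodule $\Mat_N(Q)$ has a two--sided basis with $e$ elements.
\end{proposition}

\begin{proof}
Matrices $W_1,\dots,W_e\in\Mat_N(Q)$ are a right basis if and only if their $eN$ columns are a right $\M$--basis of $Q^N$. They are a left basis if and only if their $eN$ rows are a left $\M$--basis of $Q^N$. For $e=1$ take $W_1={\rm diag}(z_1,\dots,z_1)$. Let $e\ge2$ and put $s:=e(e-1)$.

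{\em Step 1.} For every $n\ge e$ there are $K_1,\dots,K_e\in\Mat_n(Q)$ with these properties:
\begin{itemize}
\item[(i)] their $en$ rows are a left basis of $Q^n$;
\item[(ii)] some matrix in $GL_{en}(\Co)$ transforms the family of their $en$ columns into a family $(u_1,\dots,u_{en-s},0,\dots,0)$, and the $u_k$ together with $s$ further columns $w_1,\dots,w_s$ are a right basis of $Q^n$.
\end{itemize}
For $n=e$ choose a right basis $u_1=\zeta,u_2,\dots,u_e,w_1,\dots,w_s$ of $Q^e$. Let $K_1$ have the columns $u_1,\dots,u_e$. For $b\ge2$ let $K_b$ have $\zeta$ in column $b$ and zeros elsewhere. For $b\ge2$ the rows of $K_b$ are a left basis of the $b$--th summand of $Q^e$. The rows of $K_1$ are a left basis modulo these summands, which gives (i). Subtracting $u_1$ from the other copies of $\zeta$ gives (ii).

To pass from $n$ to $n+1$, note that $s\ge e$ and put
$$K_b':=\begin{pmatrix}K_b&w_b\\0&z_b\end{pmatrix},\qquad 1\le b\le e.$$
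Property (i) holds by triangularity. The columns $\binom{u_k}{0}$ and $\binom{w_b}{z_b}$ are completed to a right basis by the $s$ columns $\binom{w_k}{0}$, $k>e$, and $\binom{0}{y_a}$. So (ii) holds as well.

{\em Step 2.} Take $n=N-e+1$ and add a border of width $e-1$:
$$W_b:=\begin{pmatrix}K_b&L_b\\C_b&D_b\end{pmatrix}.$$
The $L_b$ have $s$ columns altogether, which we take to be $w_1,\dots,w_s$. Let $t_1,\dots,t_s$ be a right basis of $Q^{e-1}$. Choose the $en$ columns of the $C_b$ so that the complex matrix in (ii) transforms them into $(0,\dots,0,t_1,\dots,t_s)$. After this transformation the columns of the $W_b$ are
$$\binom{u_k}{0},\qquad\binom{0}{t_k},\qquad\binom{w_k}{*}.$$
They are a right basis of $Q^N$ {\em for every choice of the $D_b$}.

We use this freedom to adjust the rows. By (i) there is a left $\M$--linear map $\theta:Q^n\to Q^{e-1}$ which sends each row of each $K_b$ to the corresponding row of $L_b$. Applying $\theta$ row by row, put
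$$D_b:=\theta(C_b)+{\rm diag}(z_b,\dots,z_b).$$
The left $\M$--linear automorphism $(x,x')\mapsto(x,x'-\theta(x))$ of $Q^n\oplus Q^{e-1}$ turns the rows of $W_b$ into those of
$$\begin{pmatrix}K_b&0\\C_b&{\rm diag}(z_b,\dots,z_b)\end{pmatrix}.$$
By (i) and triangularity these rows, for $1\le b\le e$, are a left basis of $Q^N$.
\end{proof}

\section{Proof of the main theorem}

Part 1 of Theorem~\ref{A} is Proposition~\ref{crit} and its mirror image. The two coactions can be twisted independently. So for parts 2 and 3 it suffices, by Proposition~\ref{crit} and mirror symmetry, to find a regular twist of $\la$.

Amplification replaces $Q_V$ by $\Mat_N(Q_V)$. Hence part 2 follows from Lemmas~\ref{simple} and~\ref{zeta} and Proposition~\ref{amp}.

In case 3(a) put, for $t\in\Co$,
\begin{equation}\label{line}
X_t:=(1-t)1+tp,\qquad b_t:=(1-t)b_0+t1.
\end{equation}
Then $X_t=b_t*_\la p$. Since $p$ and $b_0$ are algebraic over $\Co$, both $X_t$ and $b_t$ are invertible for all but finitely many $t$. For such $t$ the element $X_t$ is an invertible $\la$--generator.

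In case 3(b) the invertible elements are dense in every matrix algebra over $\M$ [Ri, Theorem~3.3]. They are then dense in $\G\tp\M$ and in $\B$, where invertibility is decided modulo $\rad\G\tp\M$. The map $b\mapsto b*_\la p$ is a homeomorphism. So the $\la$--generators and the invertible elements are two dense open subsets of $\G\tp\M$, and they meet.

In case 3(c) let $N=2d-1$. Since $\M\cong\M^N$, there are a row $r$ and a column $c$ of length $N$ over $\M$ with $rc=1$ and $cr=1_N$. The maps $x\mapsto rxc$ identify $\Mat_N(\M)$ with $\M$ and the bimodule $\Mat_N(Q_V)$ with $Q_V$. They carry the two--sided bases found above to two--sided bases of the $Q_V$. \qed

\section{Examples and applications}

Case 3(a) covers the quasi--Hopf spin chains and lattice current algebras of [HN, Sect.~11]. Case 3(b) covers continuous coactions on AF algebras, and case 3(c) covers properly infinite von Neumann algebras, such as type III factors.

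The quantum double $\D(\G)$ belongs to the pair $\la=\rho=\Delta$ on $\M=\G$, with all reassociators equal to $\phi$. Here a single Drinfeld twist of $\G$ removes both correction factors.

\begin{corollary}
There is a twist $F\in\G\tp\G$ such that the pair defining $\D(\G_F)$ factorizes.
\end{corollary}

\begin{proof}
Recall that $\Delta_F=F\Delta(\cdot)F^{-1}$. By part 1 of Theorem~\ref{A} we need the maps
$$g\tp m\mapsto\Delta(m)F^{-1}(g\tp1),\qquad g\tp m\mapsto(g\tp1)F^{21}\Delta^{op}(m)$$
to be bijective. By Lemma~\ref{gen} and its mirror image, each condition defines a nonempty Zariski open subset of the irreducible variety of invertible elements of $\G\tp\G$. So some $F$ satisfies both, and we may scale it to have $(\ep\tp\ep)(F)=1$. Both conditions survive the replacement $F\mapsto(a\tp b)F$ for invertible $a,b\in\G$. The choice $a^{-1}=(\id\tp\ep)(F)$, $b^{-1}=(\ep\tp\id)(F)$ makes $F$ counital.
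\end{proof}

\part{Injectivity and Sharpness}

For an algebra $\A$ and invertible $U,X\in\G\tp\A$ put
$$K(U,X):=\big\{\vi\in\dG\ :\ \big(U(g\tp1)X\big)(\vi)=0\ \text{ for all }g\in\G\big\}.$$
Let $\ell(\G)$ be the length of $\G$ as a bimodule over itself.

\begin{main}\label{B}
Let $\G$ be a finite dimensional quasi--Hopf algebra.
\begin{enumerate}
\item The following are equivalent:
\begin{itemize}
\item[(i)] $\G$ is basic;
\item[(ii)] every pair of $\G$--coactions factorizes;
\item[(iii)] every pair is twist equivalent to one which factorizes;
\item[(iv)] $\GG:\dG\to\M_1$ is injective for every pair.
\end{itemize}
\item For the quantum double $\D(\G)$ the map $\GG$ is always injective.
\item The subspaces of $\dG$ which occur as $\Ker\GG$ for some pair are exactly the spaces $K(U,X)$. In particular, they depend only on the algebra structure of $\G$.
\item For every pair, $\dim\GG(\dG)\ge\ell(\G)$. If $\G$ is semisimple, equality holds for some pair on a finite dimensional algebra.
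\end{enumerate}
\end{main}

For a group algebra, for example, the least possible rank of $\GG$ is the number of conjugacy classes.

\section{The kernel of the universal intertwiner}

\begin{proof}[Proof of part 2]
By Lemma~\ref{gen} and \eqref{int} we have $\GG=b_0*_\rb(\GG p)$. For $\la=\rho=\Delta$ this says
$$\GG(\vi)=\mu_R\Big(q^2_{(1)}\tp\vi\big(q^2_{(2)}\,\cdot\,\Si(q^1)\big)\Big).$$
If $\GG(\vi)=0$, the argument of $\mu_R$ vanishes in $\G\tp\dG$. Fix $h\in\G$ and apply to this argument the linear form $m\tp\psi\mapsto\psi(p^2hmp^1)$. By the second identity in \eqref{id1},
$$0=\vi\big(q^2_{(2)}p^2\,h\,q^2_{(1)}p^1\Si(q^1)\big)=\vi(h).$$
Hence $\vi=0$.
\end{proof}

\begin{lemma}\label{univ}
Let $Y$ be an $\M$--bimodule and let $T\in\G\tp Y$ satisfy $T\la(m)=\rb(m)T$ for all $m\in\M$. Then $\GG(\vi)=0$ implies $T(\vi)=0$.
\end{lemma}

\begin{proof}
By \eqref{mu} there is a left $\M$--linear $f:\M_1\to Y$ with $(\id\tp f)(\GG p)=Tp$. Acting with $b_0$ through $*_\rb$ gives $(\id\tp f)(\GG)=T$.
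\end{proof}

\begin{proof}[Proof of part 3]
Let $\A,U,X$ be given. Multiplying $U$ on the left and $X$ on the right by units of $\A$ does not change $K(U,X)$, so we may assume that both are normal. Extend the pair defining $\D(\G)$ to $\M=\G\tp\A$, and twist it by $U,X\in\G\tp\A\subset\G\tp\M$. Write the intertwiner of $\D(\G)$ as $\sum_i g_i\tp\gamma_i$, with $(g_i)$ a basis of $\G$. By Lemma~\ref{twist} the twisted intertwiner sends $\vi$ to
$$\sum\nolimits_i\gamma_i\tp\big(U(g_i\tp1)X\big)(\vi)\in\D(\G)\tp\A.$$
The $\gamma_i$ are linearly independent by part 2. So the kernel is $K(U,X)$.

Conversely, let a pair on $\M$ be given. Embed $\M$ in $\E:=\End_\Co(\M)$ by left multiplication, and let $\M'\subset\E$ be its commutant. The algebra $\G\tp\E$ consists of the operators on $\G\tp\M$ which commute with right multiplication by $\G\tp1$. By Lemma~\ref{gen}, the map $c_\la:b\mapsto b*_\la p$ is an invertible element of this algebra, and $c_\la\cdot(1\tp m)=\la(m)\cdot c_\la$. Define $c_\rb$ in the same way. The solutions $T\in\G\tp\E$ of $T\la(m)=\rb(m)T$ therefore form the space $c_\rb(\G\tp\M')c_\la^{-1}$.

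Every left $\M$--linear $f:\M_1\to\M$ gives a bimodule map $\tilde f:\M_1\to\E$, $\tilde f(x)(m)=f(xm)$. Each $(\id\tp\tilde f)(\GG)$ is such a solution $T$, and the $\tilde f$ separate the points of the free module $\M_1$. Together with Lemma~\ref{univ} this gives
$$\Ker\GG=\big\{\vi\ :\ \big(c_\rb(g\tp r)c_\la^{-1}\big)(\vi)=0\ \text{ for all }g\in\G,\ r\in\M'\big\}.$$
Since $\dG$ is finite dimensional, finitely many elements $r_1,\dots,r_k\in\M'$ suffice here. Let $\A=\Mat_{k+1}(\E)$, with matrix units $e_{ij}$, $0\le i,j\le k$. The element $u=1+\sum_{i\ge1}r_ie_{0i}$ is invertible, and $\Ker\GG=K(c_\rb(1\tp u),c_\la^{-1})$.
\end{proof}

\begin{proof}[Proof of part 4 and of {\rm(iv)}$\Rightarrow${\rm(i)}]
Write $\Ker\GG=K(U,X)$ and let $L\subset\G$ be its annihilator. Then $\dim L=\dim\GG(\dG)$ and $U(\G\tp1)X\subset L\tp\A$. Let $I'\subsetneq I$ be ideals of $\G$, and let $g\in I\setminus I'$. The element $U(g\tp1)X$ lies in $(L\cap I)\tp\A$ but not in the ideal $I'\tp\A$. So $L\cap I'\ne L\cap I$, and it follows that $\dim L\ge\ell(\G)$.

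Next choose a Wedderburn decomposition $\G=\G_0\oplus\rad\G$. Write $\G_0=\prod_i\End(V_i)$, with central idempotents $e_i$. Let $\A=\bigotimes_i\End(V_i)$, and let $U\in\G_0\tp\A$ be the sum of the flips in $\End(V_i)\tp\End(V_i)$. Then $U^2=1$, and $U(g\tp1)U=\sum_ie_i\tp g_i$ for $g=(g_i)\in\G_0$. Hence $K(U,U)$ contains the annihilator of $\sum_i\Co e_i+\rad\G$, which has dimension $\sum_i((\dim V_i)^2-1)$. This is positive unless $\G$ is basic. If $\G$ is semisimple, the corresponding $\GG$ has rank at most the number of the $e_i$, which is $\ell(\G)$.
\end{proof}

\section{A coaction without regular twists}

In Sects.~7.1 and 7.2 we assume that $\G$ is not basic. We work in the monoidal category $\C$ of all $\G^{cop}$--modules, with exact tensor product $\bo$ and unit $\Co$, and we suppress the associativity isomorphisms. A finite dimensional module $E$ has a dual $\du E$, with morphisms $\ev_E:\du E\bo E\to\Co$ and $\coev_E:\Co\to E\bo\du E$ obeying the rigidity identities. Its dual on the other side is $E^*$. We write $E_0$ for the space $E$ with the trivial action.

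\subsection{The universal algebra}

We construct an algebra $A$ in $\C$ over which all modules $V\bo A$ are free, imposing as few relations as we conveniently can.

For each simple module $V$ with $\dim V\ge2$ introduce two {\em letters} $(V,V_0)$ and $(V_0,V)$. For such a letter $a=(F,E)$ put $\bar a:=(E,F)$ and $T_a:=\du F\bo E$. Introduce one more letter $x$, and let $T_x$ be a finite dimensional injective module containing $\Co$. Let $\Phi$ be the free group on the set of one dimensional modules, and let $\Omega$ be the free product of $\Phi$ with the free monoid on the letters. The {\em degree} $|\om|$ of $\om\in\Omega$ is the number of its letters, so that $\Phi$ has degree $0$.

Define $T_\om$ as the tensor product along the reduced word $\om$. Here a generator $\chi$ of $\Phi$ contributes $\chi$, and its inverse contributes $\du\chi$. Cancellation by $\ev_\chi$ and $\coev_\chi^{-1}$ gives isomorphisms $T_\sigma\bo T_\tau\to T_{\sigma\tau}$. By the rigidity identities the order of cancellations does not matter. Hence $T:=\bigoplus_\om T_\om$ is an associative algebra in $\C$. Let $A$ be its quotient by the relations which identify $1\in\Co\subset T_x$ with the unit, and by
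\begin{equation}\label{rel}
(\id\bo\coev_E\bo\id)(\xi)=\ev_F(\xi)\,1,\qquad \xi\in\du F\bo F,\quad a=(F,E).
\end{equation}
The left side lies in $T_{a\bar a}=\du F\bo E\bo\du E\bo F$.

By duality, the morphism $T_a\to A$ defines a right $A$--linear map $E\bo A\to F\bo A$ and a left $A$--linear map $A\bo\du F\to A\bo\du E$. In both cases \eqref{rel} says that the maps belonging to $a$ and $\bar a$ are mutually inverse. Thus
\begin{equation}\label{free}
V\bo A\cong A^{\dim V}\ \text{ as right $A$--modules},\qquad
A\bo\du V\cong A^{\dim V}\ \text{ as left $A$--modules}
\end{equation}
for every simple $V$. For $\dim V=1$ these isomorphisms come from multiplication by the $T_s$, $s\in\Phi$.

A {\em site} of $\om$ is an occurrence of $x$ or of a subword $a\bar a$. To each site belongs a tensor factor of $T_\om$, namely $T_x$ or the middle factor $E\bo\du E$, which contains a distinguished copy of $\Co$. Different sites have disjoint factors, even in a subword $a\bar aa$. Let $R_{\om,i}\subset T_\om$ be obtained by replacing the factor of the site $i$ with its copy of $\Co$. Put
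$$R_\om:=\sum\nolimits_iR_{\om,i},\qquad A_\om:=T_\om/R_\om.$$

The monoid $\Omega$ embeds in a free group, so it has a total order invariant under left and right multiplication. We order $\Omega$ first by degree and then by this order, which preserves the invariance. Let $A_{\le\om}$ and $A_{<\om}$ be the images in $A$ of $\bigoplus_{\sigma\le\om}T_\sigma$ and $\bigoplus_{\sigma<\om}T_\sigma$. The following normal form is proven in the Appendix.

\begin{lemma}\label{pbw}
The map $T_\om\to A_{\le\om}/A_{<\om}$ induces an isomorphism $A_\om\cong A_{\le\om}/A_{<\om}$. Every nonzero element of $A$ lies in $A_{\le\om}\setminus A_{<\om}$ for some $\om$.
\end{lemma}

In particular $A\neq0$. A nonzero morphism $w:Y\to A$ from a simple module has a {\em leading word} $\om$: its image lies in $A_{\le\om}$, and the induced morphism $\bar w:Y\to A_\om$ is injective.

\begin{lemma}\label{coact}
The algebra of invariants $\M:=\Hom_\C(\Co,A)$ carries a left $\G$--coaction $\la$ whose bimodules are $Q_V\cong\Hom_\C(\Co,V\bo A)\cong\Hom_\C(\du V,A)$, with $\M$ acting by multiplication in $A$.
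\end{lemma}

\begin{proof}
Multiplication makes $A$ a retract of $T_x\bo A$. The tensor product of an injective module with a finite dimensional one is injective, by duality. Passing to directed unions, we see that $\Hom_\C(-,A)$ is exact on finite dimensional modules. So $V\mapsto\Hom_\C(\Co,V\bo A)$ is exact.

By Yoneda's lemma, a natural family of right $A$--linear morphisms $\theta_V:V_0\bo A\to V\bo A$ is the same as an element of $\Hom_\C(\Co,\G\bo A)$. A family given only on the simple modules is an element of $\Hom_\C(\Co,(\G/\rad\G)\bo A)$. By exactness the isomorphisms \eqref{free}, with $\theta_\Co=\id$, extend to a natural family. All $\theta_V$ are isomorphisms by the five lemma.

The endomorphism algebra of the right $A$--module $A$ is $\M$. So the natural endomorphisms of $V\mapsto V_0\bo A$ form the algebra $\G\tp\M$, and similarly in several variables. Let $\la(m)$ be the natural endomorphism $\theta_V^{-1}(\id_V\bo m)\theta_V$. Let $\phi_\la\in\G\tp\G\tp\M$, with first leg acting on $W$ and second leg on $V$, be the natural automorphism
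$$(V\bo W)_0\bo A\xrightarrow{\theta_{V\bo W}}V\bo W\bo A\xrightarrow{\id\bo\theta_W^{-1}}V\bo W_0\bo A\xrightarrow{\theta_V^{-1}}V_0\bo W_0\bo A.$$
In the last arrow $W_0$ is treated as a multiplicity space. Transported to the two ends, $\id\bo\id\bo m$ becomes $(\Delta\tp\id)\la(m)$ and $(\id\tp\la)\la(m)$. The reversed order of the legs is the reason for using $\G^{cop}$. Hence
$$(\id\tp\la)(\la(m))\,\phi_\la=\phi_\la\,(\Delta\tp\id)(\la(m)).$$
The pentagon of $\C$ for three modules and $A$, transported in the same way, reads
$$(1\tp\phi_\la)\,(\id\tp\Delta\tp\id)(\phi_\la)\,(\phi\tp1)=(\id\tp\id\tp\la)(\phi_\la)\,(\Delta\tp\id\tp\id)(\phi_\la).$$
The counit axioms follow from $\theta_\Co=\id$. Thus $(\la,\phi_\la)$ is a left coaction. On invariants, $\theta_V$ gives the stated description of $Q_V$.
\end{proof}

\subsection{The obstruction}

\begin{proposition}\label{obs}
Let $e$ be the least dimension greater than $1$ of a simple module, and let $V$ be simple of dimension $e$. For the coaction of Lemma~\ref{coact}, no element of $Q_V$ belongs both to a right basis and to a left basis.
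\end{proposition}

\begin{proof}
Put $Y:=\du V$, a simple module of dimension $e$. Suppose that $w:Y\to A$ is such an element. Then some right $\M$--linear form and some left $\M$--linear form on $Q_V$ take the value $1$ on $w$. Now $Q_V$ is the space of invariants of $V\bo A$, and also that of $A\bo\du Y$. These $A$--modules are free of finite rank by \eqref{free}, so the two forms are induced by $A$--linear morphisms into $A$. We obtain morphisms $f:V\to A$ and $g:\du Y\to A$ with
\begin{equation}\label{unim}
{\rm mult}\circ(f\bo w)\circ\coev_V=1,\qquad {\rm mult}\circ(w\bo g)\circ\coev_Y=1.
\end{equation}

Let $\sigma$ and $\tau$ be the leading words of $f$ and $w$. The modules $A_\om$ of degree $0$ are one dimensional, so $|\tau|\ge1$. By \eqref{unim} the composite
$$\Co\xrightarrow{\ c\ }A_\sigma\bo A_\tau\longrightarrow A_{\sigma\tau},\qquad c:=(\bar f\bo\bar w)\circ\coev_V,$$
vanishes, although $c\ne0$. The second arrow would be bijective if all sites of $\sigma\tau$ came from $\sigma$ or $\tau$. So there is a new site, necessarily unique. That is, $\sigma=\sigma'as^{-1}$ and $\tau=s\bar a\tau'$ with $a=(F,E)$ and $s\in\Phi$.

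Put $E':=E\bo T_{s^{-1}}$ and $H:=T_s\bo\du E\cong\du{E'}$. These end factors belong to no site of $\sigma$ or of $\tau$. Therefore
$$A_\sigma=P\bo E',\qquad A_\tau=H\bo P'$$
for suitable $P,P'$, and the kernel of the second arrow is $P\bo\coev_{E'}(\Co)\bo P'$. Thus $c=(\id\bo\coev_{E'}\bo\id)\circ c'$ for a morphism $c':\Co\to P\bo P'$.

By duality $c$ corresponds to a morphism $\du A_\sigma\to A_\tau$, which we compute in two ways. First, it equals $\bar w\circ\du{\bar f}$. Since $\bar f$ is injective, its image is $\bar w(Y)$. Second, it equals $\id_H\bo c''$, where $c'':\du P\to P'$ corresponds to $c'$. Hence
$$\bar w(Y)=H\bo Z\quad\text{for a submodule }Z\subset P',\qquad \dim H\ge e.$$

Apply the same argument to the second equation in \eqref{unim}. It shows that the last letter of $\tau$ is not $x$, and that $\bar w(Y)=Z'\bo H'$. Here $H'$ is the second tensor factor of that letter, tensored with the one dimensional modules following it, so $\dim H'\ge e$. The factors $H$ and $H'$ are disjoint, even if $|\tau|=1$. So $A_\tau=H\bo P_0\bo H'$ for some $P_0$, and inside this module
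$$H\bo Z=Z'\bo H'.$$
Tensor both sides on the right with $H'^*$ and apply the surjective evaluation $H'\bo H'^*\to\Co$. By exactness of $\bo$ this gives $H\bo Z''=Z'$ for a submodule $Z''\subset P_0$, which must be nonzero. Therefore
$$e=\dim\bar w(Y)=\dim H\cdot\dim Z''\cdot\dim H'\ge e^2.$$
This contradicts $e\ge2$.
\end{proof}

\subsection{End of the proof of Theorem~\ref{B}}

Let $\G$ be basic and let $V$ be simple. Then $Q_V=\M$ as a right module, and by Lemma~\ref{zeta} the left basis $z_1$ is a unit of $\M$. Right multiplication by $z_1^{-1}$ is a left $\M$--linear automorphism, so $y_1=1$ is a left basis. By Lemma~\ref{simple} every left coaction is regular. With Proposition~\ref{crit} and mirror symmetry this proves (i)$\Rightarrow$(ii).

Clearly (ii) implies (iii) and (iv), and (iv)$\Rightarrow$(i) was shown in Sect.~6.

For (iii)$\Rightarrow$(i) let $\G$ be non--basic, and take $\M$ from Lemma~\ref{coact}. On $\G\tp\M$ let $\rho=\Delta$ act on the first factor and $\la$ on the second. This is a pair with $\phi_{\la\rho}=1$ [HN, Sect.~11.2]. Its bimodules are $\G\tp Q_V$, and $\ep\tp\id$ maps a two--sided basis of $\G\tp Q_V$ to one of $Q_V$. By Proposition~\ref{obs} and Lemma~\ref{simple} the left coaction has no regular twist. So $\nu_R$ is not bijective for any twist of this pair. \qed

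\part{Weak Quasi--Hopf Algebras}

In the weak case $\Delta$, $\la$ and $\rho$ need not be unital. One adds the relation $\GG\la(1)=\GG$, and the maps \eqref{mu} are only surjective [HN, Theorem~III]. The correction factors can be removed from this statement as well.

\begin{main}
Let $\G$ be a finite dimensional weak quasi--Hopf algebra and let $\M$ be locally finite dimensional. Every pair on $\M$ is equivalent, by invertible twists, to a pair for which
$$\M_1=\M\,\GG(\dG)=\GG(\dG)\,\M.$$
\end{main}

\section{Factorization in the weak case}

The identities \eqref{id1} remain valid, with $\la(1)$ on the right side of the second one [HN, Sect.~13]. So the computation \eqref{onto} gives $\B*_\la p=\la(1)(\G\tp\M)$ and $b_0*_\la p=\la(1)$. The elements \eqref{line} now satisfy $\la(1)X_t=b_t*_\la p$. Choose $t$ such that $X_t$ and $b_t$ are invertible, and let $X:=X_t(1\tp X_t(\ep)^{-1})$. Then $X$ is invertible and normal, and $\B*_\la X=\la(1)(\G\tp\M)$.

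After twisting $\la$ by $X$ we may thus assume that $\B*_\la1=\la(1)(\G\tp\M)$. This condition is unaffected by twists of $\rho$. For the twisted coaction write $\la(1)p_\la=b*_\la1$. Then
$$\GG p_\la=\GG\,\la(1)\,p_\la=b*_\rb\GG,$$
and the coefficients of the right side lie in $\M\,\GG(\dG)$. Since $\mu_R$ is onto, so is $\nu_R$. The mirror argument provides a twist of $\rho$ which makes $\nu_L$ onto. \qed

\appendix
\part*{Appendix}
\setcounter{section}{1}

\begin{proof}[Proof of Lemma~\ref{twist}]
For $Z\in\G\tp\M$ write $Z_\la=(\id\tp\la)(Z)$ and $Z_\rb=(\id\tp\rb)(Z)$. In the notation of [HN, Sects.~7, 8], the twist \eqref{tw} has $U_\la=X^{-1}$ and $U_\rho^{op}=U$. The reassociators given there become
\begin{align*}
(\phi'_\rho)^{312}&=(\Delta\tp\id)(U)\,\phi_\rho^{312}\,(U_\rb^{213})^{-1}(U^{13})^{-1},\\
((\phi'_{\la\rho})^{132})^{-1}&=(X^{13})^{-1}\,U_\la^{213}\,(\phi_{\la\rho}^{132})^{-1}\,X_\rb\,(U^{23})^{-1},\\
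\phi'_\la&=(X^{23})^{-1}X_\la^{-1}\,\phi_\la\,(\Delta\tp\id)(X).
\end{align*}
An element $T$ satisfies \eqref{int} if and only if $UTX$ satisfies it for the twisted pair. In that case $T^{13}U_\la^{213}=U_\rb^{213}T^{13}$ and $T^{23}X_\la=X_\rb T^{23}$. So the twisted relation \eqref{coh} for $UTX$ is the original relation for $T$, multiplied by $(\Delta\tp\id)(U)$ on the left and by $(\Delta\tp\id)(X)$ on the right. The two presentations are therefore equivalent.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{pbw}]
We use the overlap argument of the diamond lemma [Be], in the coordinate free form familiar from [BrG]. At a site $i$ of $\om$, the defining relations give a reduction $r_i:R_{\om,i}\to T_{\om'}$, where $\om'$ is $\om$ with the site deleted. The kernel $J$ of $T\to A$ is spanned by the elements $\xi-r_i\xi$ with $\xi\in R_{\om,i}$. Let $J_n$ be the span of those with $|\om|\le n$.

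We claim that an element of $J_n$ without components of degree $n$ lies in $J_{n-1}$. Modulo $J_{n-1}$ such an element is a sum, over words $\om$ of degree $n$, of expressions
$$\sum\nolimits_i(\xi_i-r_i\xi_i),\qquad \xi_i\in R_{\om,i},\quad \sum\nolimits_i\xi_i=0.$$
Bracket $T_\om$ so that the factor of each site is kept together. Since these factors are disjoint, $T_\om$ has a vector space basis such that each $R_{\om,i}$ is spanned by a subset of it. Hence $\xi_i=\sum_j\xi_{ij}$ with $\xi_{ij}=-\xi_{ji}\in R_{\om,i}\cap R_{\om,j}$. It remains to show that $r_i\xi-r_j\xi\in J_{n-1}$ for $i\ne j$ and $\xi\in R_{\om,i}\cap R_{\om,j}$.

If the two sites share no letter, then $r_i\xi$ and $r_j\xi$ are both congruent modulo $J_{n-1}$ to the result of carrying out both reductions. Otherwise the sites lie in a subword $a\bar aa$ with $a=(F,E)$. In
$$T_{a\bar aa}=\du F\bo(E\bo\du E)\bo(F\bo\du F)\bo E$$
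the intersection is the image of $\du F\bo E$ under $\id\bo\coev_E\bo\coev_F\bo\id$. By the two rigidity identities, both reductions induce the identity of $\du F\bo E$. So $r_i\xi=r_j\xi$, and the claim is proven.

By the claim, an element of $J$ of degree at most $n$ lies in $J_n$. Its components of degree $n$ therefore lie in the spaces $R_\om$. Thus the kernel of $T_\om\to A_{\le\om}/A_{<\om}$ is contained in $R_\om$. The reverse inclusion holds because reductions lower the degree.

Finally, lift a nonzero element of $A$ to $T$ with the least possible degree $n$, and with the fewest nonzero components of that degree. None of these components lies in its $R_\om$, since it could otherwise be reduced. The largest word $\om$ occurring in the lift has the required property.
\end{proof}

\end{document}
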